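Claude

*Autonomous unpublished manuscript*

Letter

# Virasoro Flows of the Dirac Soliton Hierarchy with Arbitrary Initial Data

**Abstract.** The nonisospectral flows which generate the Virasoro symmetry algebra of the Dirac soliton hierarchy are integrated for arbitrary smooth initial potentials, with no condition at spatial infinity, and the exact lifespan of every solution is found. For odd $n\ge3$ the flow with $\lambda_s=-\lambda^n$ exists for all $s>0$. It instantly makes every potential real analytic and bounded by $((n-1)s)^{-1/(n-1)}$, and this bound is sharp. The time-dependent symmetries are integrated along the same solutions.

The aim of this letter is to turn the Virasoro symmetries of the Dirac soliton hierarchy [1] into finite transformations of arbitrary smooth potentials. Ma and Li [2] constructed these symmetries as formal vector fields. Symmetries of this kind [3] have also been realized on Riemann surfaces and Grassmannians [4], by dressing [5] and by local group actions [6]. As evolution equations, nonisospectral flows have been solved by inverse scattering [7], which needs prescribed behaviour at infinity, and on semi-infinite Jacobi matrices by moving the spectral measure [8]. Without decay, isospectral flows have been built from Weyl functions [9], most recently for the nonlinear Schrödinger hierarchy with data that are bounded together with finitely many derivatives [10]. We know of no existence theorem for the nonisospectral flows with general data. Here we solve their Cauchy problem without assuming even that the data are bounded. We keep the idea of moving spectral measures from [8]. The new point is to control the part of the spectrum that enters or leaves through $\lambda=\infty$.

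The hierarchy belongs to the spectral problem

$$\psi_x=U\psi,\qquad U=\lambda A+\begin{pmatrix}q&r\\ r&-q\end{pmatrix},\qquad A=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{1}$$

A potential is any $u=(q,r)^T\in C^\infty(\mathbb R,\mathbb R^2)$, and we write $w=q+ir$. For a vector field $X=(X_1,X_2)^T$ put $b=\partial^{-1}(qX_1+rX_2)$ and

$$\Phi X=\begin{pmatrix}-\frac12X_{2x}+2rb\\ \frac12X_{1x}-2qb\end{pmatrix},\qquad 
\Omega(X)=\begin{pmatrix}-\frac12X_2&\frac12X_1+b\\ \frac12X_1-b&\frac12X_2\end{pmatrix}.$$

The isospectral and nonisospectral fields are $K_j=\Phi^jK_0$ and $\rho_j=\Phi^j\rho_0$, where $K_0=(2r,-2q)^T$ and $\rho_0=xK_0$. The $K_j$ are differential polynomials, with no integration constants added. Set

$$M=A+\sum_{j\ge1}\Omega(K_{j-1})\lambda^{-j},\qquad N=xA+\sum_{j\ge1}\Omega(\rho_{j-1})\lambda^{-j}.\tag{2}$$

Comparing powers of $\lambda$ shows that $M$ is the only traceless series $A+O(\lambda^{-1})$ with $M_x=[U,M]$ and $M^2=-I$. It also shows that the traceless series $xA+O(\lambda^{-1})$ satisfying

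$$N_x=[U,N]+A\tag{3}$$

are exactly the series $N$ in (2), for the various choices of antiderivatives.

For a real polynomial $g=\sum g_j\lambda^j$ let $K_g=\sum g_jK_j$, $\rho_g=\sum g_j\rho_j$, $V_g=(gM)_+$ and $W_g=(gN)_+$, where $+$ denotes the polynomial part. By [2], the equations $u_t=K_g$ and $u_s=\rho_g$ are equivalent, respectively, to

$$U_t-(V_g)_x+[U,V_g]=0,\qquad U_s+gA-(W_g)_x+[U,W_g]=0.\tag{4}$$

The main result of [2] is that the fields $\tau^{(l)}_g=ltK_{\lambda^{l-1}g}+\rho_g$ are symmetries of $u_t=K_l$ and span a centerless Virasoro algebra.

To obtain a definite equation we must fix the antiderivatives in $\rho_j$. We take

$$\partial^{-1}(qX_1+rX_2)=\int_0^x(qX_1+rX_2)\,dx'-\tfrac12X_1(0).\tag{5}$$

This means that $N$ is lower triangular at $x=0$, so that the Lax operators preserve the Dirichlet condition $\psi_1(0)=0$. In complex form,

$$\rho_1=(xw)_x,\qquad \rho_2=\tfrac i2(xw)_{xx}-iw\Big(x|w|^2+\int_0^x|w|^2dx'-q(0)\Big),\qquad \rho_3=-\tfrac14(xw)_{xxx}+\cdots .$$

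The fields $\rho_0,\rho_1$ generate Galilean and scaling transformations, so we assume $n=\deg g\ge2$. Our problem is

$$u_s=\rho_g,\qquad u|_{s=0}=u_0.\tag{6}$$

A *solution on* $[0,S)$ is a smooth function on $\mathbb R\times[0,S)$ which, with each of its $x$-derivatives, is bounded on $\mathbb R\times[s_1,s_2]$ whenever $0<s_1<s_2<S$. No bound is imposed at $s=0$.

The problem (1) is in the limit point case at $\pm\infty$ for every potential [11]. For $\operatorname{Im}\lambda>0$ let $m_\pm=\psi_2/\psi_1$, where $\psi$ is the Weyl solution, square integrable near $\pm\infty$. With $[\psi]=\operatorname{Im}\bar\psi_1\psi_2$, every solution satisfies

$$[\psi]_x=-\operatorname{Im}\lambda\,|\psi|^2.\tag{7}$$

Hence $\pm m_\pm$ are Herglotz functions. As in [12] we combine them into one function $m$ with $\operatorname{Im}m>0$, equal to $m_+(\lambda)$ in the upper half-plane and to $\overline{m_-(\bar\lambda)}$ in the lower one. It is taken at $x=0$ unless stated otherwise. The *singular set* $E(u)$ consists of the real points across which $m$ does not continue holomorphically. Thus $u$ is reflectionless off $E(u)$.

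Let $\varphi_s$ be the flow of $\dot\lambda=g(\lambda)$, and let $\ell(\mu)\in(0,\infty]$ be the time at which the orbit of a real point $\mu$ escapes to infinity. Put

$$E_0=E(u_0),\qquad S_*=\inf_{\mu\in E_0}\ell(\mu),\qquad E_s=\overline{\varphi_s(E_0)}.$$

We shall prove the following three statements for **every** potential $u_0$.

**(A)** *Problem (6) has a solution on $[0,S)$, $S>0$, if and only if $S\le S_*$, and the solution is unique. For $s>0$ it is real analytic in $x$, the set $E_s$ is compact, and*

$$E(u(s))=E_s,\qquad |u(x,s)|\le\tfrac12\operatorname{diam}E_s.\tag{8}$$

**(B)** *For each $l\ge1$ this solution is the value at $t=0$ of a smooth function $u(x,t,s)$ on $\mathbb R^2\times(0,S_*)$ which obeys (8) and*

$$u_t=K_l,\qquad u_s=\tau^{(l)}_g.$$

*Here the antiderivatives are fixed by (5) at $t=0$ and carried to other $t$ by the Lax pair. If $E_0$ is bounded, $s$ may also range over a neighbourhood of $0$.*

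**(C)** *The restriction $S\le S_*$ and (8) hold for every solution of $u_s=\rho_g+\sum_{j\le n-2}c_j(s)K_j$ with real $c_j$ smooth on $[0,S)$. In particular, they also hold when (5) is replaced by $\partial^{-1}=\int_0^x$.*

In particular, if $g=-\lambda^n$ with $n\ge3$ odd, then

$$\varphi_s(\mu)=\mu\big(1+(n-1)s\mu^{n-1}\big)^{-1/(n-1)}.$$

So $S_*=\infty$ for all data, however fast they grow, and

$$|u(x,s)|\le\big((n-1)s\big)^{-1/(n-1)}.\tag{9}$$

First we collect the properties of $m$ that we need. A holomorphic function is called real if $f(\bar\lambda)=\overline{f(\lambda)}$. The function $\theta=(1+im)/(1-im)$ satisfies $|\theta|<1$ and

$$\theta_x=-2i\lambda\theta+w-\bar w\theta^2 .$$

This equation has a unique formal solution $\sum_{j\ge1}\theta_j\lambda^{-j}$. Here $\theta_1=w/2i$, and $\theta_{j+1}$ is a nonzero multiple of $\partial^jw$ plus a polynomial in lower derivatives of $w,\bar w$.

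Let $d$ be the difference between $\theta$ and the $k$th partial sum. For $|x|\le k$ and large $\lambda$ we have $|d|\le2$ and $d_x=(-2i\lambda+O(1))d+O(\lambda^{-k})$. Integrating from $x=k\operatorname{sgn}\operatorname{Im}\lambda$ to $0$ gives $d(0)=O(e^{-k|\operatorname{Im}\lambda|}+|\lambda|^{-k})$ for large $|\operatorname{Im}\lambda|$. Hence $m$ has a full asymptotic expansion

$$m\sim i-w(0)\lambda^{-1}+\cdots\qquad(\lambda\to\infty,\ \ |\operatorname{Im}\lambda|\ge\log|\lambda|).\tag{10}$$

It is the same in both half-planes, and it is locally uniform in a smooth family of potentials.

Since $\theta$ is bounded, $E(u)$ has no isolated points. At real points outside $E(u)$ we have $\operatorname{Im}m>0$, by the open mapping theorem. A Möbius transformation by a real holomorphic unimodular matrix therefore preserves singular points, and $E(u)$ does not depend on the base point $x$. If $E(u)\subset[a_1,a_2]$, the Schwarz lemma on the complement of this interval gives $|\theta_1|\le(a_2-a_1)/4$ at every $x$. Thus, as in [12],

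$$|u(x)|\le\tfrac12\operatorname{diam}E(u).\tag{11}$$

Cauchy's estimates for the $\theta_j$ then bound every derivative of $u$ in terms of $a_1,a_2$.

Following the parametrization in [13], write

$$m=Y+ie^F,\qquad Y(\lambda)=\tfrac12\big(m(\lambda)+\overline{m(\bar\lambda)}\big),\qquad |\operatorname{Im}F|<\pi/2 .$$

The functions $F,Y$ are real, vanish at $i\infty$ and have expansions as in (10). In the upper half-plane $m_\pm=Y\pm ie^F$. There are signed measures $\eta,\sigma$ such that, for $(H,\xi)=(F,\eta)$ and $(Y,\sigma)$,

$$H(\lambda)-H(\lambda')=\int\Big(\frac1{\mu-\lambda}-\frac1{\mu-\lambda'}\Big)d\xi(\mu).\tag{12}$$

The measure $\eta$ has a density of modulus at most $\frac12$. If $\nu$ is the measure of the Herglotz function $ie^F$, then $\pm m_\pm$ have the measures $\nu\pm\sigma$, so $|\sigma|\le\nu$. Also $\nu([-R,R])=O(R)$ by (10), and $E(u)=\operatorname{supp}\eta\cup\operatorname{supp}\sigma$.

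We need a rule for changing variables. Let $f_0,f$ be differences of Herglotz functions, with measures $\xi_0,\xi$. Suppose that $f\circ\varphi=e^hf_0+k$ near an interval $I$, where $\varphi,h,k$ are real holomorphic there and $\varphi'>0$. Then

$$\xi=\varphi_*(\varphi'e^h\xi_0)\quad\text{on }\varphi(I).\tag{13}$$

This follows by Stieltjes inversion, because

$$\frac{e^{h(\mu)}}{\mu'-\mu}-\frac{e^{h(\mu')}\varphi'(\mu')}{\varphi(\mu')-\varphi(\mu)}$$

is regular at $\mu=\mu'$.

Secondly, we construct the Weyl function of the solution, assuming $S_*>0$. Call the end $\pm\infty$ *incoming* if $\pm g<0$ near it, and *outgoing* otherwise. The set $E_0$ is bounded towards outgoing ends. Near an incoming end, say $+\infty$, the coordinate

$$\zeta(\mu)=-\int_\mu^\infty\frac{d\lambda}{g(\lambda)}=c\mu^{1-n}\big(1+O(\mu^{-1})\big),\qquad c>0,\tag{14}$$

turns the flow into $\zeta\mapsto\zeta+s$. Hence $E_s$ is compact for $0<s<S_*$. Moreover $\varphi_s'=g(\varphi_s)/g(\mu)=O(|\mu|^{-n})$ on $E_0$, locally uniformly in $s>0$.

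Choose a closed region $\Delta$, symmetric about the real axis and with connected vertical sections, whose interior contains an interval containing $E_0$. We take it bounded towards outgoing ends, and given by $|\operatorname{Im}\mu|\le2\log|\operatorname{Re}\mu|$ far out towards incoming ends. Far out in $\Delta$ the argument of $\zeta$ is small, so $|\zeta+s|\ge\max(|\zeta|,s)$ and $|\arg(\zeta+s)|\le|\arg\zeta|$. Therefore, for small $s>0$, the map $\varphi_s$ is holomorphic on $\Delta$ and

$$\begin{gathered}|\varphi_s|\le C\min\big(1+|\mu|,\,s^{-1/(n-1)}\big),\qquad |\varphi_s'|\le C\,\frac{1+|\varphi_s|^2}{1+|\mu|^2}\le C',\\ |\operatorname{Im}\varphi_s|\le C'|\operatorname{Im}\mu|,\qquad |\varphi_s-iR|\ge R/2\ \ (R\text{ large}).\end{gathered}\tag{15}$$

The following limit principle replaces any decay of the data. Let $(H,\xi)$ be one of the pairs $(F_0,\eta_0)$, $(Y_0,\sigma_0)$ belonging to $u_0$.

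*Let $\chi_s$ be holomorphic on $\Delta$ and $O(|\mu|^{-2})$ for each fixed $s>0$. Suppose that $|\chi_s|\le C(1+|\mu|)^k$ uniformly in $s$, and that $\chi_s$ converges pointwise as $s\to0$. Then $\int\chi_s\,d\xi$ converges as $s\to0$.*

To prove it, let $\Gamma$ be the boundary of $\Delta$, oriented clockwise, and fix a nonreal $\mu_0\notin\Delta$. For $\mu'\in E_0$, Cauchy's formula gives

$$\chi_s(\mu')=\frac1{2\pi i}\int_\Gamma\frac{\chi_s(\mu)(\mu-\mu_0)}{(\mu'-\mu)(\mu'-\mu_0)}\,d\mu .$$

For fixed $s$ the integral of the modulus is $O(\log(2+|\mu'|)/(1+\mu'^2))$. As $|\xi|([-R,R])=O(R)$, we may integrate against $\xi$ and use (12). By (10), there is a polynomial $H_k$ in $(\mu-\mu_0)^{-1}$ with $H-H_k=O(|\mu|^{-k-2})$ on $\Gamma$. The terms $H(\mu_0)$ and $H_k$ contribute nothing, by Cauchy's theorem. Thus

$$\int\chi_s\,d\xi=\frac1{2\pi i}\int_\Gamma\chi_s\,(H-H_k)\,d\mu,\tag{16}$$

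and dominated convergence proves the claim. If the hypotheses hold uniformly in a further parameter, so does the conclusion.

For $0<s<S_*$ we now define, in this order,

$$\begin{aligned}
\eta_s&=(\varphi_s)_*(\varphi_s'\eta_0),& F(s,\lambda)&=\int\frac{d\eta_s(\mu)}{\mu-\lambda},\\
p(s,\lambda)&=\int\partial_\mu\frac{g(\mu)-g(\lambda)}{\mu-\lambda}\,d\eta_s(\mu),& h(s,\mu)&=\int_0^sp\big(s',\varphi_{s'}(\mu)\big)\,ds',\\
\sigma_s&=(\varphi_s)_*(\varphi_s'e^{h}\sigma_0),& Y(s,\lambda)&=\int\frac{d\sigma_s(\mu)}{\mu-\lambda}.
\end{aligned}\tag{17}$$

The function $p$ is a real polynomial in $\lambda$ of degree at most $n-2$. Its coefficients are combinations of moments of $\eta_s$, which converge as $s\to0$ by the limit principle with $\chi_s=\varphi_s'\varphi_s^k$. So $h$ is well defined, and for small $s$ the first bound in (15) gives

$$|h(s,\mu)|\le C\int_0^s s'^{-(n-2)/(n-1)}ds'=O(s^{1/(n-1)})\qquad(\mu\in\Delta).\tag{18}$$

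Thus $\eta_s$ and $\sigma_s$ are finite measures, and the union of their supports is $E_s$.

Since $\partial_s\big(\varphi_s'f(\varphi_s)\big)=\varphi_s'\,(gf)'(\varphi_s)$, the functions $F,Y$ are smooth in $s>0$, and

$$F_s+gF_\lambda=p,\qquad Y_s+gY_\lambda=pY+\beta.\tag{19}$$

Here $\beta$ is the real polynomial

$$\beta=\int\Big(\partial_\mu\frac{g(\mu)-g(\lambda)}{\mu-\lambda}+\frac{p(s,\mu)-p(s,\lambda)}{\mu-\lambda}\Big)d\sigma_s(\mu).$$

As $s\to0$, the differences (12) for $F(s,\cdot)$ and $Y(s,\cdot)$ converge to those for $F_0$ and $Y_0$, by (15), (18) and dominated convergence. Formula (16) shows that $F(s,iR)$ and $Y(s,iR)$ are $O(1/R)$ uniformly in small $s$. Hence

$$F(s,\cdot)\to F_0,\qquad Y(s,\cdot)\to Y_0\quad\text{locally uniformly off }\mathbb R.\tag{20}$$

The density of $\eta_s$ has modulus at most $\frac12$, so $ie^{F(s,\cdot)}$ is a Herglotz function. Let $\nu_s$ be its measure. Integrating (19) along characteristics gives $F(s,\varphi_s(\mu))=F_0(\mu)+h(s,\mu)$ near the interval $I_s=\{\ell>s\}$. By (13), $\nu_s=(\varphi_s)_*(\varphi_s'e^h\nu_0)$ on $\varphi_s(I_s)$. Therefore $|\sigma_s|\le\nu_s$, and both $ie^F\pm Y$ are Herglotz functions.

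Thirdly, we recover the potential for $s>0$. We use the factorization of Segal and Wilson [14], whose solvability comes from positivity, as in [9]. Put

$$P=\begin{pmatrix}e^{-F/2}&0\\ Ye^{-F/2}&e^{F/2}\end{pmatrix},\qquad e_\pm=\begin{pmatrix}1\\ \pm i\end{pmatrix}.\tag{21}$$

Then $P$ is real and holomorphic off $E_s$, $P(\infty)=I$, and $Pe_\pm=e^{-F/2}(1,Y\pm ie^F)^T$. By (19),

$$P_s+gP_\lambda=\begin{pmatrix}-p/2&0\\ \beta&p/2\end{pmatrix}P.\tag{22}$$

For $\Psi\in SL_2(\mathbb C)$, $\psi_\pm=\Psi e_\pm$ and a real row $v$, direct calculation gives

$$\operatorname{Im}\big(iv\Psi\Psi^Tv^T\big)=\tfrac12\big([\psi_+]\,|v\psi_-|^2-[\psi_-]\,|v\psi_+|^2\big).\tag{23}$$

This quadratic form is nonnegative exactly when $[\psi_+]\ge0\ge[\psi_-]$. Indeed, if the brackets have the same strict sign, it is the difference of two distinct definite forms with equal determinants, and hence indefinite. The other cases are immediate. In particular $iPP^T$ is a matrix Herglotz function. Call its measure $\Sigma$.

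Let $\omega=\lambda x+\lambda^lt$. Suppose that $v(\lambda)$ is a real entire row for which $\hat v=vPe^{-\omega A}$ is bounded near $\infty$. We claim that $f=ivPP^Tv^T$ is a Herglotz function. Near a bounded real interval, $f$ differs by a real holomorphic function from the Cauchy transform of the positive measure $v\Sigma v^T$, restricted to a larger interval. Near $\infty$, $f=i\hat v\hat v^T$ is bounded, because $e^{\omega A}$ is orthogonal. The minimum principle for $\operatorname{Im}f$ proves the claim.

If moreover $\hat v(\infty)=0$, then $f=O(\lambda^{-2})$, which forces $f=0$. As $\hat v$ is real for large real $\lambda$, it follows that $v=0$.

Now consider the factorization problem

$$TPe^{-\omega A}=\hat P,\qquad T\text{ entire},\qquad \hat P\text{ holomorphic near }\infty,\qquad \hat P(\infty)=I,$$

posed on a circle surrounding $E_s$. Its index is zero, since the jump has determinant one. Its homogeneous solutions are spanned by real ones, which we have just shown to vanish. By the Fredholm alternative [15] it has a unique solution. This solution is real, unimodular, analytic in $(x,t)$ and smooth in $(x,t,s)$.

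Set

$$\Psi=TP=\hat Pe^{\omega A},\qquad M=\hat PA\hat P^{-1},\qquad N=\hat P_\lambda\hat P^{-1}+xM.$$

The first expression for $\Psi$, together with (22), shows that $\Psi_x\Psi^{-1}$, $\Psi_t\Psi^{-1}$ and $(\Psi_s+g\Psi_\lambda)\Psi^{-1}$ are entire. The second gives their behaviour at $\infty$. By Liouville's theorem,

$$\Psi_x=(\lambda M)_+\Psi,\qquad \Psi_t=(\lambda^lM)_+\Psi,\qquad \Psi_s+g\Psi_\lambda=\big(lt\lambda^{l-1}gM+gN\big)_+\Psi.\tag{24}$$

If $\hat P=I+\hat P_1\lambda^{-1}+\cdots$, then $(\lambda M)_+=\lambda A+[\hat P_1,A]$. The commutator is real, symmetric and traceless, so this matrix has the form (1) and defines $u(x,t,s)$.

We have $M_x=[U,M]$ and $M^2=-I$. Also $N=\Psi_\lambda\Psi^{-1}-lt\lambda^{l-1}M$ satisfies (3). So $M,N$ are the series (2). At $x=t=0$ we have $T=I$, and $N=P_\lambda P^{-1}$ is lower triangular, which is (5). For other $t$ the antiderivatives are determined by

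$$N_t=[V,N]+V_\lambda-l\lambda^{l-1}M,\qquad V=(\lambda^lM)_+.$$

By (4), the compatibility conditions of (24) are $u_t=K_l$ and $u_s=\tau_g^{(l)}$.

The claim above, applied to constant real combinations of the rows of $T$, shows that $i\Psi\Psi^T$ is Herglotz for all $x,t$. By (23), $[\Psi e_+]\ge0\ge[\Psi e_-]$ for all $x$. By (7), the vectors $\Psi e_\pm$ are therefore the Weyl solutions. Hence the function $m$ of $u$ is the Möbius image of $Y+ie^F$ under $T$, and its singular set is $E_s$. Now (11) gives (8) and the required bounds on the derivatives. If $E_0$ is bounded, (17) is smooth for $s$ near $0$, of either sign, and the same argument applies. This proves (B).

Fourthly, we show that $u(x,s)=u(x,0,s)$ attains the initial value. We use Krein's theorem [16] in the following form. Let the potential be continuous on $[0,\infty)$ and let $\nu_+$ be the measure of $m_+$. Then, in the sense of distributions,

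$$\int e^{-2i\mu y}d\nu_+(\mu)=\delta(y)+\alpha(y),$$

where $\alpha(-y)=\overline{\alpha(y)}$ and $\alpha$ is continuous except for a possible jump at $0$. For every $x>0$ the equation

$$\gamma_x(y)+\int_0^x\alpha(y-y')\gamma_x(y')\,dy'=\alpha(y),\qquad 0\le y\le x,\tag{25}$$

is uniquely solvable, and $w(x)=\gamma_x(x)$.

Write $\hat\xi(y)=\int e^{-2i\mu y}d\xi(\mu)$. For $\operatorname{Im}\lambda>0$ we have $(\mu-\lambda)^{-1}=2i\int_0^\infty e^{2i(\lambda-\mu)y}dy$. Inverting the Laplace transform in $m_+=Y+ie^F$ therefore gives, for $s>0$ and $y>0$,

$$\alpha_s=\hat\sigma_s+\frac12\sum_{k\ge1}\frac{(2i\hat\eta_s)^{*k}}{k!},\tag{26}$$

where $*$ is convolution on $[0,\infty)$.

Apply the limit principle to $\chi_s=\varphi_s'\varphi_s^ke^{-2iy\varphi_s}$, and to the same function times $e^h$. For $0\le y\le a$ these have uniform polynomial bounds, because $|\operatorname{Im}\varphi_s|=O(\log(2+|\mu|))$ on $\Delta$. Thus $\hat\eta_s$ and $\hat\sigma_s$ converge in $C^k[0,a]$ for all $k$ and $a$. Convolution is bounded on this space, so $\alpha_s$ converges too. By (20) the measures $\nu_+$ converge as tempered distributions, so the limit is the function $\alpha_0$ of $u_0$.

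After the substitution $y=xz$, (25) becomes an equation in $C[0,1]$. Its operator and right side, with their first $k$ derivatives in $x\in[0,a]$, depend continuously on $\alpha\in C^k[0,a]$. The operator is invertible for $\alpha_0$. Hence $u(\cdot,s)\to u_0$ in $C^k[0,a]$.

The reflection $(q,r)(x)\mapsto(-q,r)(-x)$ replaces $m_+$ by $-m_-=-Y+ie^F$, so the same argument applies on $[-a,0]$. Equation (6) then gives the convergence of all $s$-derivatives. This proves existence in (A).

Finally we prove (C) and uniqueness. Let $u$ be any solution on $[0,S)$ of the equation in (C), with Lax operator $W=W_g+\sum c_jV_{\lambda^j}$.

Form the matrix (21) from the formal series of $m$ at a variable point $x$. Its coefficients are differential polynomials. The Riccati equation for $m$ reads $P_x=UP-\kappa PA$, where $\kappa=(\lambda+r)e^F=\lambda+O(\lambda^{-1})$. It follows that

$$N=P_\lambda P^{-1}+PAP^{-1}\int_0^x\kappa_\lambda\,dx'$$

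satisfies (3) and (5). Consequently $W=O(1+|x|)$, locally uniformly in $\lambda$ and $s>0$. Moreover $W^0=W|_{x=0}$ is a real traceless polynomial of degree at most $n-2$, continuous on $0\le s<S$.

Let $\lambda(s)$ be a nonreal orbit of $\dot\lambda=g(\lambda)$. By (4), the equation $\psi_s=W(x,s,\lambda(s))\psi$ carries solutions of (1) to solutions. By (7) and $|\psi|^2\ge2|[\psi]|$, a Weyl solution satisfies $\int_x^\infty|\psi|^2=O(e^{-2|\operatorname{Im}\lambda|x})$, and similarly at $-\infty$. A time step $\epsilon$ increases $|\psi|$ by at most a factor $e^{C\epsilon(1+|x|)}$. So short steps, and hence all steps within $(0,S)$, preserve Weyl solutions. Thus

$$m(s,\lambda(s))=G(s)\cdot m(s',\lambda(s')),\qquad \dot G=W^0(s,\lambda(s))\,G,\qquad G(s')=I,\tag{27}$$

where the dot between $G$ and $m$ denotes Möbius action. This remains true for $s'=0$, since in the limit point case $m$ is continuous under locally uniform convergence of potentials.

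For orbits starting near $I_s$, the matrix $G$ is a real holomorphic function of the starting point. Hence

$$E(u(s))\cap\varphi_s(I_s)=\varphi_s(E_0\cap I_s).\tag{28}$$

Now take a real point whose orbit entered from infinity at a time in $(0,s)$. The coordinate (14) continues along this orbit. Every nearby nonreal $\lambda$ has $\zeta(\lambda)=s-s'+i\epsilon$, with $s'\in(0,s)$ and small $\epsilon\ne0$. Follow its orbit back to time $s'$, where $\zeta=i\epsilon$. As $\epsilon\to0$, the point $\lambda(s')$ tends to infinity at a fixed nonzero limiting angle to the real axis. By (10), $m(s',\lambda(s'))\to i$.

Along the orbit, $|\lambda(s'')|\le C(s''-s')^{-1/(n-1)}$, and therefore

$$\|W^0(s'',\lambda(s''))\|\le C(s''-s')^{-(n-2)/(n-1)}.$$

This bound is integrable and independent of $\epsilon$. So $G(s)$ tends to the same matrix in $SL_2(\mathbb R)$ for both signs of $\epsilon$, locally uniformly in $s'$. By (27), $m(s,\cdot)$ is continuous across the real axis near our point, and by Morera's theorem it is holomorphic there.

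With $s'=0$, the same estimate shows that $m(s,\cdot)$ is bounded on a curve meeting the real axis perpendicularly at each finite endpoint of $\varphi_s(I_s)$. Hence $\sigma$ has no atoms at these endpoints.

With time reversed, the argument shows that no point with $\ell(\mu)<S$ lies in $E_0$. Thus $S\le S_*$. Since singular sets have no isolated points, (28) now gives $E(u(s))=E_s$, and (11) completes the proof of (C).

If all $c_j$ vanish, $W^0$ is lower triangular. Then (27) says that

$$F\circ\varphi_s=F_0+h,\qquad Y\circ\varphi_s=e^hY_0+k,$$

for some functions $h,k$ which are real holomorphic near $I_s$. By (13), the measure $\eta$ of $u(s)$ equals $\eta_s$ on $\varphi_s(I_s)$, and we have shown that it vanishes elsewhere. This determines $F$, hence $h$, and hence $\sigma=\sigma_s$ in the same way. So $m$ is the function constructed in (17), and Krein's theorem determines $u$. The proof of (A) is complete.

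Three consequences follow. The bound (9) is sharp. Indeed, for a constant potential $u=(a,0)^T$, (5) gives $\rho_{2j+1}=(a^{2j+1},0)^T$. So $u=(\varphi_s(a),0)^T$ solves (6) for $g=-\lambda^n$ with $n$ odd, and it approaches equality in (9) as $a\to\infty$.

Next, among polynomials of degree at least two, (6) is solvable for all data exactly when $g$ has odd degree and negative leading coefficient. In that case both ends are incoming and $S_*=\infty$. In every other case, a nonzero compactly supported $u_0$ has $S_*=0$. To see this, note that to the right of its support $m=i$ in the upper half-plane. Continuation across any real point would give $m\equiv i$ and $u_0=0$. Hence $E_0=\mathbb R$.

Lastly, $u(s)$ depends on $g$ and $s$ only through the map $\varphi=\varphi_s$. The new measures are $\varphi_*(\varphi'\eta_0)$ and $\varphi_*(\varphi'e^h\sigma_0)$, with $h=F\circ\varphi-F_0$, and these rules respect composition. So if two finite sequences of flows can both be applied to $u_0$ and induce the same map near $E_0$, they produce the same potential. This is the integrated form of the Virasoro relations of [2]. The polynomials of odd degree with negative leading coefficient thus generate a semigroup acting on all smooth potentials.

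To summarize, we have solved the Cauchy problem for every nonisospectral Dirac flow with arbitrary smooth data, found its exact lifespan, and integrated the corresponding time-dependent symmetries. The inward flows of odd degree obey a universal bound which does not depend on the data. Two points are left open. Existence and uniqueness have been proved for the normalization (5), whereas for other integration constants we have proved only (C). Also, when $E_0$ is unbounded, the limit $s\to0$ in (B) has been established only at $t=0$.
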